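\documentclass[aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\begin{document}

\title{All-order power expansion and four-quark operators in the 't~Hooft model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the virtual Compton amplitude of the 't~Hooft model in closed form and expand it at large $Q^2$ without summing over resonances. To all orders, only integer powers of $1/Q^2$ and logarithms occur. Every coefficient of the quark--antiquark interference factorizes between the initial and the final meson, as expected of four-quark operators at large $N_c$. We then compute the leading interference term. It is of relative order $1/Q^4$, and it equals the contribution of local four-quark operators to the operator product expansion. The non-local $1/Q^2$ term reported by Mondejar and Pineda is absent, and no coefficient of higher order has its form.
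\end{abstract}
\maketitle

Most tests of QCD in inclusive processes rest on the operator product expansion (OPE) \cite{Wilson}. For QCD the expansion is established only in perturbation theory \cite{Zimm}, yet it is routinely applied between hadronic states \cite{SVZ}. Used in this way it makes two predictions:

1) The dependence on the large momentum $Q$ is fixed by the dimensions of local operators, and separates from the dependence on the hadrons.

2) The coefficients can be computed with quarks and gluons as external states.

Both can be examined in the 't~Hooft model \cite{tH}, the large $N_c$ limit of two-dimensional QCD. The model is superrenormalizable, so 1) allows only integer powers of $1/Q^2$ times logarithms. This is far from evident, because its form factors fall with non-integer, mass-dependent powers \cite{Einhorn}. The leading power was verified in Refs.~\cite{CCG,Einhorn}. For deep inelastic scattering (DIS), Mondejar and Pineda \cite{MP1,MP2} went one order further by summing approximate matrix elements over the resonances. They obtained a quark--antiquark interference term of relative order $1/Q^2$, given by a non-local operator, and concluded that the OPE fails. Here we determine the form of the expansion to all orders, and we compute the first non-zero interference term.

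Let the meson $|ij;n\ra$ have mass $M_n$, momentum $P$ and wave function $\phi_n(y)$. The flavors $i$ and $j$ are different, with arbitrary masses $m_i,m_j>0$. The coupling is $\beta^2=g^2N_c/(2\pi)$, and we set $\beta=1$ in the derivations. We study
\be
T^{\mu\nu}=i\int d^2\xi\,e^{iq\cdot\xi}\la ij;n|Tj^\mu(\xi)j^\nu(0)|ij;n\ra
=(q^\mu q^\nu-q^2g^{\mu\nu})\,\Pi ,\qquad
\Pi=e_i^2\Pi_{ii}+e_j^2\Pi_{jj}+2e_ie_j\Pi_{ij}.
\ee
Here $Q^2=-q^2=-q^+q^-$ and $x_B=Q^2/(2P\cdot q)=x/(1-M_n^2x^2/Q^2)$. We fix $x>1$, away from the physical cut. This point can be reached in two frames, related by parity and crossing:
\be
\label{frames}
{\rm (A)}\quad P^-=1,\ \ (q^+,q^-)=(Q^2/x,-x);\qquad\quad
{\rm (B)}\quad P^+=1,\ \ (q^+,q^-)=(x,-Q^2/x).
\ee

We shall establish three results. First, each part of $\Pi$ has an asymptotic expansion to all orders, locally uniform in $x$,
\be
\label{R1}
\Pi_{ab}\sim\sum_{r\ge r_0}\ \sum_{l=0}^{l_r}c^{ab}_{rl}(x)\,\frac{\ln^lQ^2}{Q^{2r}},\qquad r\ \hbox{an integer}.
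\ee
Second, allow the final meson in frame (A) to be any $n'$ with the same $P^-$. Then Eq.~(\ref{R1}) still holds for the interference, and
\be
\label{R2}
c^{ij}_{rl}(x;n,n')=\sum_{\alpha=1}^{A_r}L_{rl\alpha}(n,x)\,L'_{rl\alpha}(n',x),
\ee
where $A_r$ is finite and independent of $n$, $n'$ and $x$. Third, with $\bar y=1-y$,
\be
\label{R3}
\Pi_{ij}=-\frac{4\beta^2m_i^2m_j^2}{Q^8}\,J(x)+{\cal O}\Big(\frac{\ln^{l_5}Q^2}{Q^{10}}\Big),
\ee
\be
\label{J}
J(x)=\int_0^1\!dy\int_0^1\!dy'\,
\frac{\phi_n(y)\,\phi_n(y')\,(1/y+1/y')(1/\bar y+1/\bar y')}
{(1-y/x)(1+\bar y/x)(1+y'/x)(1-\bar y'/x)} .
\ee
We then pass to the moments, and finally recover Eq.~(\ref{R3}) from the OPE.

We begin with the exact amplitude. At $N_c=\infty$ the color-singlet bilinear of $\psi_+$ is a classical field $\rho$ with $\rho^2=\rho$, and planar amplitudes are its tree amplitudes \cite{DMW,Rajeev}. Give each segment of the quark loop its own label $a=1,\dots,4$ and plus momentum $w-t_a$. The external legs have definite momenta, so $\rho_{ab}$ is a function of $w$ alone, and bilocal products become matrix products at fixed $w$. Up to a constant, the functional to be made stationary is
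\be
{\cal S}=\int dw\,{\rm tr}\Big[(W+A)\rho+\tfrac12\rho\Lambda\rho\Big],\qquad
\Lambda f(w)={\rm P}\!\int_{-\infty}^{\infty}dw'\,\frac{f(w)-f(w')}{(w-w')^2}.
\ee
The matrix $W$ is diagonal, with entries $m_a^2/(w-t_a)-t_a^-$. The pair $(a,b)$ carries momentum $(t_b-t_a,\,t_a^--t_b^-)$, and $A_{ab}=1$ if a current $j^+$ is inserted there.

The vacuum is $\rho_0={\rm diag}\,\theta(t_a-w)$. With $\sigma=2\rho_0-1$, the constraint is solved by $\rho=\rho_0+X-\sigma X^2-\sigma X^4-\dots$, where $X_{ab}$ is supported between $t_a$ and $t_b$. To fourth order,
\be
\label{S4}
{\cal S}=\int dw\,{\rm tr}\Big[-\sigma W_R(X^2+X^4)+A(X-\sigma X^2)+\tfrac12(X-\sigma X^2)\Lambda(X-\sigma X^2)\Big],
\ee
where $W_R$ is $W$ with $m_a^2\to m_a^2-1$. The quadratic part contains the 't~Hooft operator on $[t_a,t_b]$,
\be
H=\Lambda+\frac{m_a^2-1}{w-t_a}+\frac{m_b^2-1}{t_b-w}.
\ee
Functions are always extended by zero outside their intervals, and $\la f,f'\ra=\int dw\,ff'$.

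Let the two mesons have plus momenta $p,p'$ and a common $P^-$. Let the photons have momenta $(k,-E)$ and $(k',-E)$, with $K=k+p=k'+p'$ and $k'>p$. For the interference take $t_a=(0,p,K,k')$ with flavors $(i,j,j,i)$. The external legs are
\begin{align}
X_{12}&=\phi\equiv\phi_n(w/p), & X_{23}&=-g_j,\quad g_j=(H+E)^{-1}1\ \ \hbox{on }[p,K],\nonumber\\
X_{34}&=\phi'\equiv\phi_{n'}\big((w-k')/p'\big), & X_{41}&=-g_i,\quad g_i=(H+E)^{-1}1\ \ \hbox{on }[0,k'].
\end{align}
The propagators are $R_s=(H+E-P^-)^{-1}$ on $[0,K]$ and $R_u=(H+E+P^-)^{-1}$ on $[p,k']$. The cubic term of Eq.~(\ref{S4}), $-\int{\rm tr}(A+\Lambda X)\sigma X^2$, equals $-\la S,X_{31}\ra+\la S',X_{13}\ra+\la U,X_{24}\ra-\la U',X_{42}\ra$, where
\begin{align}
S&=\phi-\phi\,\Lambda g_j+g_j\,\Lambda\phi, & U&=\Lambda(\phi g_i)-g_i\,\Lambda\phi,\nonumber\\
S'&=\phi'-\phi'\Lambda g_i+g_i\,\Lambda\phi', & U'&=\Lambda(\phi' g_j)-g_j\,\Lambda\phi' .
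\label{sources}
\end{align}
The $X^4$ term vanishes because $\phi\phi'=0$. Eliminating the internal fields and adding the remaining quartic term gives
\be
\label{Aij}
\cA_{ij}=\la S,R_sS'\ra+\la U,R_uU'\ra-\la\phi g_i,\Lambda(\phi'g_j)\ra .
\ee
The ordering in which the quark absorbs the photon is the mirror image of this one, and is equal to it for $n=n'$.

The forward $e_i^2$ term comes from $t_a=(k,K,k,0)$ and $(0,p,0,k)$, with flavors $(i,j,i,i)$. Now $X_{13}=0$, since $t_1=t_3$. We remove $W_R$ from the $X^4$ term with the equations for $\phi$ and $g_i$, and find
\begin{align}
\cA_{ii}={}&-\la S',R_sS'\ra-\la U,R_uU\ra+\la\phi^2,g_i\ra+\la g_i,g_i\Lambda(\phi^2-\phi'^2)\ra\nonumber\\
&+\la\phi g_i,\Lambda(\phi g_i)-g_i\Lambda\phi-\phi\Lambda g_i\ra .
\label{Aii}
\end{align}
Its mirror image is $\cA_{jj}$. The poles of $R_s$ reproduce the known form factors \cite{Einhorn}, $\la m|j^+|n\ra=2\la e_iS'-e_jS,\phi_m(w/K)\ra$. This fixes the normalization,
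\be
\Pi_{ab}=-\frac{4\cA_{ab}}{kk'} .
\ee

We derive Eqs.~(\ref{R1}) and (\ref{R2}) in frame (A). There $p=M_n^2$, $p'=M_{n'}^2$ and $E=x$ stay fixed, and only the length $K=Q^2/x+p$ grows. Each meson sits near one end of a long interval, so its wave function never has to be expanded.

We need two facts about the Sobolev spaces $\cH^s(\mathbb R)$. On any interval,
\be
\label{form}
\la f,Hf\ra=\frac12\int_{t_a}^{t_b}\!\!\int_{t_a}^{t_b}dw\,dw'\,\frac{[f(w)-f(w')]^2}{(w-w')^2}
+\int_{t_a}^{t_b}dw\Big(\frac{m_a^2}{w-t_a}+\frac{m_b^2}{t_b-w}\Big)f^2 ,
\ee
which equals $\la f,\Lambda f\ra$ when $m_a=m_b=1$. Our resolvents are $(H+\varepsilon)^{-1}$ with $\varepsilon=x$ or $x\pm1$, all positive. They therefore map $\cH^{-1/2}$ to $\cH^{1/2}$ with bounds independent of $K$.

Next, $\phi_n$ is smooth in $(0,1)$ and behaves as $y^{\beta_i}$ and $\bar y^{\beta_j}$ at the ends \cite{tH}. The exponent for mass $m$ is the zero in $(0,1)$ of
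\be
\omega(\lambda)=m^2-1+\pi\lambda\cot\pi\lambda .
\ee
Thus $\phi,\phi^2\in\cH^{1/2+\delta}$ for some $\delta>0$. By the Sobolev product rule, multiplication by $\phi$ is bounded on $\cH^{\pm1/2}$, and multiplication by $\Lambda\phi$ or $\Lambda\phi^2$ maps $\cH^{1/2}$ to $\cH^{-1/2}$.

We now define a class of expansions. A {\it profile} of type $\pm$ is a function or distribution $v(w)$ on $w>0$ that is locally in $\cH^{\pm1/2}$ (for type $+$, after extension by zero). At large $w$ it must be smooth and have a {\it tail}: a termwise differentiable asymptotic series in $w^{-r}\ln^lw$, $r=0,1,\dots$, with finitely many $l$ for each $r$. A {\it left term} of order $r$ is
\be
\label{term}
K^{-r}\ln^l\!K\;\,c\;a(z)\,v(w),\qquad z=w/K,
\ee
where $a$ is smooth and supported in $z<1$. A {\it right term} is its image under $w\to K-w$. A $K$-dependent function on $[0,K]$ belongs to $\cC^\pm$ if, for every $N$, it is a finite sum of such terms up to ${\cal O}(K^{-N})$ in $\cH^{\pm1/2}$.

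The dependence on the states is part of the definition. The functions $a$ and the number of terms do not depend on $n$, $n'$ or $x$. In a left term $v$ may depend on $n$ and $c$ on $n'$, and in a right term the roles are exchanged. All bounds below are locally uniform in $x$. The argument has five steps.

(a) Let $v$ be a profile, or the product of two profiles of opposite type, and let $a$ be smooth with compact support. Then $\int dw\,a(w/K)v(w)$ has an expansion in $K^{-r}\ln^lK$. Each coefficient is a finite sum of numbers fixed by $v$ times numbers fixed by $a$. To see this, subtract from $v$, on $w>1$, as many terms of its tail as needed. Their integrals are elementary after rescaling, and in the remainder $a$ can be Taylor expanded.

This covers the pairing of two left terms or two right terms. A left and a right term overlap only where both profiles can be replaced by their tails. Hence $\la f,f'\ra$ has the form (\ref{R1}), (\ref{R2}) whenever $f\in\cC^+$ and $f'\in\cC^-$.

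(b) Multiplication by $\phi$ preserves $\cC^\pm$: it multiplies the profile of a left term and annihilates a right term for large $K$. Multiplication by $\Lambda\phi$ or $\Lambda\phi^2$ maps $\cC^+$ to $\cC^-$. On a right term it acts through its multipole series in $1/(Kz)$, whose coefficients depend only on $n$. The same holds for $\phi'$ with left and right exchanged.

(c) $\Lambda$ maps $\cC^+$ to $\cC^-$, and $[\Lambda,a]v$ is one order higher than $av$. Define
\be
Gv(w)={\rm P}\!\int_0^\infty\!dw'\,v(w')\Big[\frac1{w-w'}+\frac1{1+w'}\Big],\qquad
b(z,z')=\frac{a(z)-a(z')-\dot a(z)(z-z')}{(z-z')^2},
\ee
with $\dot a=da/dz$. If $v$ is of type $+$, then $\Lambda v$ and $Gv$ are profiles of type $-$. Indeed, the compactly supported part of $v$ produces a multipole series. On the smooth remainder the two operators act through the Mellin multipliers $\pi\lambda\cot\pi\lambda$ and $\pi\cot\pi\lambda$, whose poles lie at integers. Now
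\be
[\Lambda,a]v=\frac{\dot a(z)}K\,Gv(w)+\int_0^\infty\!dw'\,v(w')\Big[\frac{b(z,w'/K)}{K^2}-\frac{\dot a(z)}{K(1+w')}\Big].
\ee
The first piece is a left term of order one. The integral converges, since $b$ is smooth and $b=\dot a(z)/z'+{\cal O}(z'^{-2})$ at large $z'$. Split it smoothly at $w'\sim K$, and use (a) below that point and the tail of $v$ above it. The result is a series of smooth functions of $z$, starting at order one. A partition of unity turns these into left and right terms with constant profiles.

(d) Consider the half-line operator $h=\Lambda+(m^2-1)/w$ of Ref.~\cite{Einhorn}. It obeys $hw^\lambda=\omega(\lambda)w^{\lambda-1}$ for $|{\rm Re}\,\lambda|<1$. We claim that for every profile $f$ of type $-$, the equation $(h+\varepsilon)v=f$ is solved by a profile of type $+$.

The $r=0$ part of the tail of $f$, cut off smoothly at small $w$ and divided by $\varepsilon$, solves the equation up to a source that is ${\cal O}(w^{-1}\ln^lw)$. We may therefore assume that $f$ has this decay. Then $f\in\cH^{-1/2}$, and there is a solution $v\in\cH^{1/2}$. By ellipticity it is smooth at large $w$. Let $\vartheta$ be a smooth step supported in that region, and put $V=\vartheta v$. Then
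\be
(h+\varepsilon)V=F,\qquad F=\vartheta f+[\Lambda,\vartheta]v .
\ee
The commutator is a multipole series at large $w$, so $F$ is a smooth decaying profile. Its Mellin transform $\tilde F(\lambda)=\int dw\,w^{\lambda-1}F$ extends to ${\rm Re}\,\lambda>0$, has poles only at integers, and decreases rapidly with $|{\rm Im}\,\lambda|$.

A dilation only multiplies $h$ by a constant. Therefore $(w\partial_w)^sF\in L^2$ for all $s$ implies the same for $V$. Since $V$ vanishes near $w=0$, $\tilde V$ is analytic and rapidly decreasing for ${\rm Re}\,\lambda<1/2$. Integrating the equation against $w^\lambda$, with $-1<{\rm Re}\,\lambda<-1/2$, gives
\be
\varepsilon\,\tilde V(\lambda+1)=\tilde F(\lambda+1)-\omega(\lambda)\tilde V(\lambda).
\ee
This is an inhomogeneous version of the recursion of Ref.~\cite{BSW}. It continues $\tilde V$ to the right, keeps the rapid decrease, and creates poles only at integers. Shifting the inverse Mellin contour yields the tail of $v$ and proves the claim. The zeros of $\omega$, which are the origin of the non-integer exponents, never enter.

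(e) Each resolvent maps $\cC^-$ to $\cC^+$. Given a left term $af$, let $v$ be the solution from (d) on $w>t_a$. On $[t_a,t_b]$,
\be
(H+\varepsilon)(av)-af=\frac{m_b^2-1}{t_b-w}\,av+[\Lambda,a]v .
\ee
Since $t_b=K$ or $K-p'$, the factor $1/(t_b-w)$ can be expanded in $1/K$ on the support of $a$. With (c), the right side therefore lies in $\cC^-$ and is one order higher than $af$. Right terms are treated alike. After finitely many iterations the error is ${\cal O}(K^{-N})$ in $\cH^{-1/2}$. The uniform bound on the resolvent then gives the same accuracy for the solution in $\cH^{1/2}$.

We can now assemble the amplitude. Since $1\in\cC^-$, step (e) gives $g_i,g_j\in\cC^+$. By (b) and (c) the sources (\ref{sources}) lie in $\cC^-$. Using (e) once more, every term of Eqs.~(\ref{Aij}) and (\ref{Aii}) is a pairing covered by (a). Passing from $K$ to $Q^2$ and dividing by $kk'$ brings in the states only through powers of $p$ and $p'$. This proves Eqs.~(\ref{R1}) and (\ref{R2}).

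The leading coefficient is easier to obtain in frame (B), where $p=p'=1$, $k=k'=x$ and $E=Q^2/x\to\infty$. Put
\be
\eta_i(w)=\frac1w+\frac1{k-w},\qquad \eta_j(w)=\frac1{w-1}+\frac1{k+1-w}.
\ee
On each photon interval $H1=m_a^2\eta_a$. There we define $\bar g_a=1-Eg_a=m_a^2(H+E)^{-1}\eta_a$, which lies between $0$ and $1$. The 't~Hooft equation for $\phi$ gives
\be
ES=R_s^{-1}\phi+\hat S,\qquad \hat S=-m_j^2\eta_j\phi+\phi\,\Lambda\bar g_j-\bar g_j\,\Lambda\phi ,
\ee
and likewise for $S'$, with $\phi\to\phi'$ and $j\to i$. Also $EU=-\hat U$ and $EU'=-\hat U'$, where the hats mean $g\to\bar g$. We insert these relations in Eq.~(\ref{Aij}). The terms $\la\phi,\Lambda\phi'\ra+\la\hat S,\phi'\ra+\la\phi,\hat S'\ra$ cancel against part of the contact term, which leaves the exact relation
\be
\label{hat}
E^2\cA_{ij}=\la\hat S,R_s\hat S'\ra+\la\hat U,R_u\hat U'\ra-\la\phi\bar g_i,\Lambda(\phi'\bar g_j)\ra .
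\ee

To take the limit we use three properties shared by all our resolvents $R$ as $E\to\infty$.

(i) Equation (\ref{form}) is a Dirichlet form, so $R$ has a positive kernel and $ER\to1$ strongly in $L^1$.

(ii) Let $\tau=[(w-t_a)(t_b-w)]^\gamma$ with $0<\gamma<\min(\beta_i,\beta_j)$. Since $\omega(\gamma)>0$, $H\tau\to+\infty$ at both ends, and so $R^{-1}\tau\ge c(E\tau+1)$ for large $E$. Hence $R\tau\le C\tau/E$ and $R1\le C\tau$. By duality and density, $ER\to1$ strongly in $L^1(\tau\,dw)$ as well.

(iii) Suppose that $\psi=Rf\to0$ in $L^1$ and that $f$ converges smoothly on an open subinterval. Then $E\psi$ converges smoothly there, to the same limit. This is interior elliptic regularity: $(\Lambda+E)^{-1}$ gains one derivative uniformly in $E$, and commutators of $\Lambda$ with cutoffs have order zero. So all derivatives of $\psi$ are locally bounded, and $H\psi\to0$ locally.

It follows that $\bar g_a\to0$ in $L^1$. Also $E\bar g_a\to m_a^2\eta_a$, both in $L^1(\tau\,dw)$ and smoothly in the interior. The last two terms of $\hat S$ have $L^1$ norm at most $C\int dw\,\bar g_j\,(w-1)^{\gamma-1}$, which tends to zero by dominated convergence. For $\psi=R_s\hat S$ and $\psi'=R_s\hat S'$ we thus have
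\be
E\psi\to-m_j^2\eta_j\phi,\qquad E\psi'\to-m_i^2\eta_i\phi',
\ee
in $L^1$, and smoothly away from the points $0,1,k,K$.

Moreover $|E\psi|\le C\tau$ near $w=0$. For a cutoff $\zeta$ near that point we have $\zeta\psi=R_s(\zeta\hat S+[\Lambda,\zeta]\psi)$, with $|\zeta\hat S|\le C\tau$ and $|[\Lambda,\zeta]\psi|\le C/E$, so (ii) applies. The same bound holds for $E\psi'$ near $w=K$.

Let $\chi$ fall smoothly from $1$ to $0$ inside the gap $(1,k)$. Then, identically,
\be
\label{split}
\la\hat S,R_s\hat S'\ra=\la\psi,\chi\hat S'\ra+\la(1-\chi)\hat S,\psi'\ra+\la\psi,[\Lambda,\chi]\psi'\ra .
\ee
In the first term $E\chi\hat S'=-\chi E\bar g_i\,\Lambda\phi'$ converges in $L^1(\tau\,dw)$, and uniformly away from $w=0$. The bound on $E\psi$ therefore allows us to take the limit under the integral. The second term is its mirror image. In the third term the kernel $[\chi(w)-\chi(w')]/(w-w')^2$ is bounded except inside the gap, where the convergence is smooth.

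Multiplied by $E^2$, these three terms and the contact term of Eq.~(\ref{hat}) tend to integrals of $m_i^2m_j^2\,\phi(y)\phi'(w)/(w-y)^2$ against, respectively,
\be
-\eta_j(y)\eta_i(y),\qquad-\eta_j(w)\eta_i(w),\qquad\eta_j(y)\eta_i(w),\qquad\eta_i(y)\eta_j(w).
\ee

The $u$-channel term does not contribute. Its source is $\hat U(w)=\int_0^1dy\,\phi(y)[\bar g_i(w)-\bar g_i(y)]/(w-y)^2$. This tends to zero in $L^1$ and smoothly inside $(1,k)$, and $E\chi\hat U$ is bounded. The same is true of $\hat U'$, with $1-\chi$ in place of $\chi$. Apply Eq.~(\ref{split}) to these sources, with $\chi$ and $1-\chi$ exchanged. Each of its terms is then $o(E^{-2})$. We conclude that
\be
\label{limit}
\lim_{E\to\infty}E^4\cA_{ij}=-m_i^2m_j^2\int_0^1\!dy\int_k^{k+1}\!dw\,\phi(y)\phi'(w)\,
\frac{\eta_i(w)-\eta_i(y)}{w-y}\;\frac{\eta_j(w)-\eta_j(y)}{w-y}.
\ee
With $w=k+y'$, the two divided differences are
\be
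-\frac{k\,(y+y')}{yy'(k-y)(k+y')}\qquad\hbox{and}\qquad
\frac{k\,(\bar y+\bar y')}{\bar y\bar y'(k+\bar y)(k-\bar y')}.
\ee
The limit is therefore $m_i^2m_j^2J(k)/k^2$. This is the leading term of Eq.~(\ref{R3}), and the size of the remainder follows from Eq.~(\ref{R1}).

We turn to the moments. As in Ref.~\cite{MP1}, we take as given the fixed-$Q^2$ dispersion relation, with finitely many subtractions. For even $N$ beyond the subtractions, the coefficient of $x_B^{-N}$ in $\Pi$ is then $2\mu_N$, where $\pi\mu_N=\int dx_B\,x_B^{N-1}\,{\rm Im}\,\Pi$. The amplitude used in Ref.~\cite{MP1} is $T=4\Pi/(x_B^{-2}+4M_n^2/Q^2)$, so its moments are
\be
\label{MN}
M_N=\frac1{2\pi}\int dx_B\,x_B^{N-1}\,{\rm Im}\,T=2\sum_{s\ge0}\Big(-\frac{4M_n^2}{Q^2}\Big)^s\mu_{N+2+2s}.
\ee

To extract Taylor coefficients we need Eq.~(\ref{R1}) at complex $x$. For large $Q$, $\Pi$ is analytic in the annulus $3/2<|x|<4$. It is also ${\cal O}(Q^B)$ there, for some $B$. Indeed, the Sobolev bounds above make the residues polynomially bounded in $Q$ and $M_m$, while $M_m^2$ grows linearly with $m$ \cite{tH}. A sufficiently subtracted dispersive sum is thus polynomially bounded. So is the subtraction polynomial, by Eq.~(\ref{R1}) on the segment $[2,3]$.

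We now use the two-constants theorem \cite{Nev}. It states that an analytic function bounded by $b_1$ in the annulus and by $b_0\le b_1$ on the segment is bounded by $b_0^\kappa b_1^{1-\kappa}$ on a compact subset. The exponent $\kappa>0$ depends only on the subset.

Richardson extrapolation writes $c_{rl}(x)$ as a finite linear combination of the values $\Pi(2^sQ^2,x)$. Its error on the segment falls as any prescribed power of $Q$. Whatever that power, the combination is ${\cal O}(Q^{B+2r+1})$ in the annulus. Applied to the difference of the combinations at $Q^2$ and $2Q^2$, the theorem shows that they converge on any given compact subset. Hence the $c_{rl}$ extend analytically. Applied to the remainder of Eq.~(\ref{R1}), it shows that the expansion holds uniformly on the circle $|x|=2$.

By Cauchy's formula and Eq.~(\ref{MN}), every moment\footnote{If more than one subtraction is needed, finitely many low moments must be excepted. Equations (\ref{R1})--(\ref{R3}) do not use the dispersion relation.} therefore has an all-order expansion in $Q^{-2r}\ln^lQ^2$. The moments themselves are of order $1/Q^4$, and their interference part is
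\be
\label{Mint}
M_N\big|_{e_ie_j}=-\frac{8\,e_ie_j\,\beta^2m_i^2m_j^2}{Q^8}\,J_{N+2}+{\cal O}\Big(\frac{\ln^{l_5}Q^2}{Q^{10}}\Big),
\ee
\be
\label{JN}
J_N=\int_0^1\!dy\int_0^1\!dy'\,\phi_n(y)\phi_n(y')\Big(\frac1y+\frac1{y'}\Big)\Big(\frac1{\bar y}+\frac1{\bar y'}\Big)\,h_N(y,-\bar y,-y',\bar y').
\ee
Here $h_N$ is the sum of all monomials of degree $N$ in its arguments. It is positive for even $N$ \cite{Hunter}. For the ground state, where $\phi_0>0$, the coefficient in Eq.~(\ref{Mint}) is thus never zero.

Let us now see what the OPE predicts. At large $N_c$ a term proportional to $e_ie_j$ requires an operator containing both flavors. The lowest ones are four-quark operators. Their coefficients come from the diagrams in which one gluon carries the large momentum from one line to the other, as in four dimensions \cite{JS}.

We work in frame (B) and in the gauge $A^+=0$. Take a free quark of plus momentum $y$ that absorbs the photon, emits a gluon of plus momentum $\ell=y+k-y'$, and ends with $y'$. The two orderings give
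\begin{align}
{\cal B}(y,y';k)&=\Big[\frac{m^2}y-E-\frac{m^2}{y+k}\Big]^{-1}+\Big[\frac{m^2}{y'}+E-\frac{m^2}{y'-k}\Big]^{-1}\nonumber\\
&=\frac{m^2k\,\ell}{E^2}\,\frac{y+y'}{yy'(y+k)(y'-k)}+{\cal O}(E^{-3}).
\end{align}
The gluon contributes $-\beta^2/\ell^2$ in a color singlet, and the charge of the antiquark gives another sign. The gluon pole cancels, and the tree-level kernel is
\be
\label{tree}
\frac{\beta^2}{\ell^2}\,{\cal B}_j(\bar y,\bar y';k)\,{\cal B}_i(y,y';-k)\simeq
\frac{\beta^2m_i^2m_j^2k^2}{E^4}\,
\frac{(1/y+1/y')(1/\bar y+1/\bar y')}{(k-y)(k+\bar y)(k+y')(k-\bar y')}.
\ee

Each order of Eq.~(\ref{tree}) in $1/k$ is a finite sum of monomials $y^a\bar y^b\,y'^{a'}\bar y'^{b'}$ with all exponents at least $-1$. A non-negative power is a covariant derivative $(iD^+)^a\psi_+$. The power $-1$, together with one factor of $m$, is the local field $\psi_-\propto m(iD^+)^{-1}\psi_+$. Each monomial therefore represents a local operator $O_{a'b'}^\dagger O_{ab}$, where $O_{ab}$ is a color-singlet bilinear in $\psi_j^\dagger$ and $\psi_i$.

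At large $N_c$ its matrix element is $\la n|O^\dagger_{a'b'}|0\ra\la0|O_{ab}|n\ra$, with $\la0|O_{ab}|n\ra\propto\int dy\,y^a\bar y^b\phi_n(y)$. The OPE prediction for $\cA_{ij}$ is thus Eq.~(\ref{tree}) integrated against $\phi_n(y)\phi_n(y')$. This is exactly Eq.~(\ref{limit}), including sign and normalization.

Equation (\ref{Mint}) contradicts the $e_ie_j/Q^6$ term of Refs.~\cite{MP1,MP2}, and Eq.~(\ref{R2}) shows that such a term is not merely postponed to a higher order. It is a single integral of the type $\int dy\,f(y)\phi_n(y)\phi_{n'}(1-y)$. Because the $\phi_n$ are complete, this matrix has infinite rank unless $f=0$, whereas every coefficient (\ref{R2}) has finite rank.\footnote{We have not used the approximate matrix elements of Refs.~\cite{MP1,MP2}, so we can only suggest where the difference arises. The alternating part of $\int dz\,\phi_m(z)$ comes from $z\to1$, where the wave function of the target vanishes. A Taylor expansion of that wave function about $z=0$ would miss this zero.}

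The absence of non-integer powers also implies a cancellation among the resonances. The quark and antiquark form factors of a fixed resonance fall as $Q^{-2-2\beta_j}$ and $Q^{-2-2\beta_i}$ \cite{Einhorn}. That resonance contributes $Q^{-6-2\beta_i-2\beta_j}$ to the interference moment. When $\beta_i+\beta_j<1$ this is larger than the whole sum (\ref{Mint}).

Related results are known for other observables. In the 't~Hooft model the OPE for heavy-meson widths was checked through the first few powers in Ref.~\cite{BSUV}, and for the four-quark term of Pauli interference in Ref.~\cite{BU}. The first correction to current correlators was studied in Ref.~\cite{MP3}. Complete power expansions have been obtained in large-$N$ vector models, for a self-energy \cite{BBK} and for a structure function \cite{Liu}. Those amplitudes are explicit integrals over bubble chains. We know of no earlier all-order result for DIS off a confined bound state of a gauge theory.

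Our analysis has two limitations. Beyond order $1/Q^8$ we have established the form and the factorization of the interference terms, but we have not matched their coefficients to particular composite operators. Nor have we done this matching for the higher $e_i^2$ and $e_j^2$ terms. In addition, Eq.~(\ref{R1}) is an asymptotic series away from the cut, and says nothing about pointwise duality on it.

To summarize, for any positive quark masses the Compton amplitude of the 't~Hooft model has the following properties:\\
1) It has, as do the DIS moments, an expansion to all orders in integer powers of $1/Q^2$ and logarithms.\\
2) Every interference coefficient of the amplitude is a finite sum of products of one-meson quantities.\\
3) The interference starts at relative order $1/Q^4$, where it is given exactly by local four-quark operators with their tree-level coefficients.

\end{document}
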